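\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Fluid-structure interaction with weak or no damping]
{$L^p$-theory for a fluid-structure interaction model with weak or no damping}
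\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous incompressible fluid is bounded by a Kirchhoff plate whose damping is weak or absent. For every $p$, in every dimension and uniformly in the damping, we identify the constant of maximal $L^p$-regularity of the linearized system with the norm of a Bochner--Riesz type operator. Without damping, maximal regularity holds only for $p=2$, the obstruction being a Besicovitch set. The optimal rate in the limit of vanishing damping is equivalent to Stein's restriction estimate for the paraboloid. In the nonlinear system, small $L^p$-forces produce strong solutions if the constant is finite, and can produce blow-up if it is not. For forces with some tangential regularity we solve the undamped system and justify the limit.
\end{abstract}

\subjclass[2020]{Primary 35Q30; Secondary 74F10, 42B15, 35B65}
\keywords{Fluid-structure interaction, maximal regularity, vanishing damping, Bochner--Riesz means, Fourier restriction}
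\maketitle

\section{Introduction and main results}

This paper is concerned with the system
\begin{equation}\label{fsi}
\left.\begin{array}{rcll}
\partial_tu+(u\cdot\nabla)u-\dv\mathbb T(u,q)&=&f,&\quad t\in J,\ x\in\Omega(t),\\[0.3em]
\dv u&=&0,&\quad t\in J,\ x\in\Omega(t),\\[0.3em]
u&=&\partial_t\eta\,e_n,&\quad t\in J,\ x\in\Gamma(t),\\[0.3em]
e_n\cdot\mathbb T(u,q)(-\nabla'\eta,1)^\top&=&m(\partial_t,\partial')\eta,&\quad t\in J,\ x\in\Gamma(t),\\[0.3em]
u=0,\quad\eta=\partial_t\eta&=&0,&\quad t=0.
\end{array}\right\}
\end{equation}
Here $n\ge2$ and $J=(0,T)$ is bounded. The fluid fills $\Omega(t)=\{(x',x_n)\in\R^n:x_n>\eta(t,x')\}$ and has velocity $u$, pressure $q$ and stress $\mathbb T(u,q)=\nabla u+(\nabla u)^\top-q$. Its boundary $\Gamma(t)$ is a plate, described by
\[
m(\partial_t,\partial')=\partial_t^2+\alpha(\Delta')^2-\beta\Delta'+\gamma(-\Delta')^{\vt}\partial_t,
\qquad\alpha>0,\quad\beta\in\R,\quad\gamma,\vt\in[0,1].
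\]
Primes refer to $x'\in\R^{n-1}$. The plate is structurally damped if $\gamma>0$ and $\vt=1$, and perfectly elastic if $\gamma=0$.

The structurally damped model goes back to the study of blood flow \cite{QTV}. It is parabolic, and its $L^p$-theory was developed by Denk and Saal \cite{DS} for the present geometry; see \cite{MT,CK} for bounded domains and time-periodic problems. The limit $\gamma\to0$ is raised in \cite[Remark~1.2]{DS}. For $\gamma=0$ the linearized semigroup is of Gevrey class \cite{BT,AMM}, and strong solutions have been constructed in \cite{BT,SS,BMSS}. Liu \cite{Liu} recently removed the damping from the two-dimensional global existence theorem of Grandmont and Hillairet \cite{GH}. All these results for $\gamma=0$ are set in $L^2$-based spaces. Our aim is to find out what becomes of the $L^p$-theory when the damping is reduced or removed.

The linearization of \eqref{fsi} is
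\begin{equation}\label{lin}
\begin{array}{rcll}
\partial_tv-\Delta v+\nabla\pi&=&f&\text{in }J\times\R^n_+,\\
\dv v&=&0&\text{in }J\times\R^n_+,\\
v&=&\partial_t\eta\,e_n&\text{on }J\times\R^{n-1},\\
m(\partial_t,\partial')\eta+\pi&=&0&\text{on }J\times\R^{n-1},
\end{array}
\end{equation}
with vanishing initial values. For $1<p<\infty$ let $\mE=\mE(J)$ be the Banach space of all $w=(v,\pi,\eta)$ such that
\[
v\in\mE_v:={}_0H^1_p(J;L^p(\R^n_+))\cap L^p(J;H^2_p(\R^n_+)),\qquad\nabla\pi\in L^p(J\times\R^n_+),
\]
$\eta(0)=0$, and the last three lines of \eqref{lin} hold. The subscript $0$ means that $v(0)=0$. The norm is $\|w\|=\|v\|_{\mE_v}+\|\nabla\pi\|_p$, and the plate equation, understood in the sense of distributions, fixes the additive constant in $\pi$. We write $Lw=\partial_tv-\Delta v+\nabla\pi$.

For $s\ge0$ let $C^s_p(\gamma,\vt)\in(0,\infty]$ be the least constant such that $Lw=f$ has a solution $w\in\mE$ with
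\[
\|w\|\le C^s_p(\gamma,\vt)\,\|(1-\Delta')^{s/2}f\|_p
\]
whenever the last norm is finite. We put $C_p=C_p^0$. \emph{Maximal $L^p$-regularity} means $C_p(\gamma,\vt)<\infty$.

The answer involves a damped Schr\"odinger evolution. Fix a smooth function $\chi\colon\R^{n-1}\to[0,1]$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and set
\[
S_\delta F(t)=\delta\int_0^\infty e^{-\delta t'}e^{it'\Delta'}\chi(D')F(t-t')\,dt',\qquad
\cB_p(\delta)=\|S_\delta\|_{\mathcal L(L^p(\R\times\R^{n-1}))}.
\]
The symbol $\chi(\xi)\delta/(\delta+i(\tau+|\xi|^2))$ of $S_\delta$ is concentrated within distance $\delta$ of a paraboloid in $\R^n$. Estimating $\cB_p(\delta)$ is the Bochner--Riesz problem for that surface. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ do not depend on $\gamma$, $\vt$, $\delta$ or the frequency $N$.

\begin{theorem}\label{main}
Let $n\ge2$, $1<p<\infty$ and $s\ge0$. For all $\gamma,\vt\in[0,1]$ the operator $L$ is injective on $\mE$, and
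\[
C^s_p(\gamma,\vt)\asymp\sup_{N=1,2,4,\dots}\frac{\cB_p(\delta_N)}{N^{1+s}\delta_N},
\qquad\text{where }\ \delta_N=N^{-1}+\gamma N^{2\vt-2}.
\]
In particular, $C_p(\gamma,1)\asymp\cB_p(\gamma)$ for $0<\gamma\le1$.
\end{theorem}

To make this explicit, put
\[
\sigma_p=n\Big|\frac12-\frac1p\Big|-\frac12,\qquad
Eg(t,x')=\int_{|\xi|\le1}e^{i(x'\cdot\xi-t|\xi|^2)}g(\xi)\,d\xi.
\]
Stein's restriction conjecture for the paraboloid is the assertion that
\begin{equation}\label{ext}
\|Eg\|_{L^{p}(\R^n)}\le C\|g\|_{p}
\end{equation}
for all $p>2n/(n-1)$.

\begin{corollary}\label{cor}
a) If $\gamma=0$ or $\vt\le\frac12$, then maximal $L^p$-regularity holds if and only if $p=2$. Moreover, $C_2(\gamma,\vt)\asymp1$ for all $\gamma,\vt$, and
\[
C_p(\gamma,1)\gtrsim\big(\log(2/\gamma)\big)^{(n-1)|1/2-1/p|}.
\]

b) Let $\gamma>0$. Then maximal $L^p$-regularity holds for all $p\in(1,\infty)$ if and only if $\vt\ge n/(n+1)$.

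c) If $n=2$ and $\frac43\le p\le4$, then $C_p(\gamma,1)\asymp(\log(2/\gamma))^{|1/2-1/p|}$. In this range $C^s_p(0,\vt)<\infty$ for every $s>0$, and $C_p(\gamma,\vt)<\infty$ for $\gamma>0$, $\vt>\frac12$.

d) Let $\sigma_p>0$ and $\vt_p=(1+2\sigma_p)/(2+2\sigma_p)$. Then
\[
C_p(\gamma,1)\gtrsim\gamma^{-\sigma_p},\qquad C^s_p(0,\vt)=\infty\ \text{ for }s<\sigma_p,\qquad C_p(1,\vt)=\infty\ \text{ for }\vt<\vt_p.
\]
Each of the three endpoint statements
\[
C_p(\gamma,1)\asymp\gamma^{-\sigma_p},\qquad C^{\sigma_p}_p(0,\vt)<\infty,\qquad C_p(1,\vt_p)<\infty
\]
is equivalent to \eqref{ext} with the exponent $\max\{p,p/(p-1)\}$.
\end{corollary}

The same constant decides the nonlinear problem. In Section~\ref{sectrans} we rewrite \eqref{fsi} as an equation $Lw=f+\cN(w)$ for $w\in\mE$. As in \cite[Section~4]{DS}, the force is prescribed in the flattened coordinates, which does not change its $L^p$-norm.

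\begin{theorem}\label{dich}
Let $p>(n+2)/3$ and $K=C_p(\gamma,\vt)$.

a) There is $c>0$, independent of $\gamma$ and $\vt$, with the following property. If $K<\infty$ and $\|f\|_p\le cK^{-2}$, then \eqref{fsi} has a solution $w\in\mE$ with $\|w\|\le2K\|f\|_p$. It is unique in $\mE(0,T')$ for every $T'\le T$.

b) If $K=\infty$, there are forces of arbitrarily small norm in $L^p(J\times\R^n_+)$ for which \eqref{fsi} has a solution that lies in $\mE(0,T')$ for all $T'<T$ and blows up at time $T$, in the sense that
\[
\int_0^T\!\!\int_{\Omega(t)}|\nabla q|^p\,dx\,dt=\int_0^T\!\!\int_{\Omega(t)}|\partial_tu-\Delta u|^p\,dx\,dt=\infty.
\]
This applies to the undamped plate whenever $p\ne2$.
\end{theorem}

Solvability is restored if tangential regularity is measured locally in $L^2$. For $r>(n-1)/2$ and $Q=(-1,1)^{n-1}$ define $X^r\subset L^p(\R^{n-1})$ by
\[
\|g\|_{X^r}^p=\int_{\R^{n-1}}\|g\|_{H^r(y+Q)}^p\,dy.
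\]
Let $\mF^r$ and $\mE^r\subset\mE$ be the spaces obtained from $L^p(J\times\R^n_+)$ and $\mE$ when $X^r$ replaces $L^p(\R^{n-1})$ in the norms.

\begin{theorem}\label{undamped}
Let $p>(n+2)/3$ and $r>(n-1)/2$. There is $c>0$ such that for $\|f\|_{\mF^r}\le c$ and all $\gamma,\vt\in[0,1]$ system \eqref{fsi} has a unique solution $w_\gamma\in\mE^r$. For fixed $\vt$ we have $w_\gamma\to w_0$ in the norm of $\mE^r$ as $\gamma\to0$.
\end{theorem}

\begin{remark}
a) Estimate \eqref{ext} is known for $n=2$, $p>4$ \cite{F70,Z}, for $p\ge2(n+1)/(n-1)$ \cite{Str}, and for $n=3$, $p>22/7$ \cite{WW}. Hence Corollary~\ref{cor} gives the exact order of $C_p(\gamma,1)$ for all $p$ if $n=2$. The recent preprint \cite{OAI} asserts \eqref{ext} for $n=3$ and all $p>3$, and a proof of the full conjecture in all dimensions is reported in \cite{XW}. None of our proofs relies on these announcements.

b) If \eqref{ext} holds in the full range, interpolation gives $C_p(\gamma,1)\lesssim_\eps\gamma^{-\eps}$ whenever $\sigma_p\le0$. For $n\ge3$ we do not determine the exact order in that range.

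c) For $p\ge2$ and $s>r$, H\"older's inequality gives $H^s_p(\R^{n-1})\subset X^r$. So Theorem~\ref{undamped} covers small forces with any number $s>(n-1)/2$ of tangential derivatives in $L^p$. By Corollary~\ref{cor}~d), at least $(n-1)/2-n/p$ derivatives are needed already for the linear problem.

d) We treat motions starting from rest, and only the half-space geometry. For $p=2$ and $n\le3$, Theorem~\ref{dich}~a) is close to the results of \cite{BMSS,Liu}; the point of this paper is the case $p\ne2$.
\end{remark}

The mechanism is as follows. A bending wave of frequency $N$ has speed of order $N$, and the fluid damps it at a rate of order $N$. It therefore travels a distance of order one, much more than its wavelength. Wave packets live on long thin tubes in space-time, and these tubes can be arranged as in Fefferman's counterexample for the ball multiplier \cite{F71}. In the proof we reduce \eqref{lin} to a scalar multiplier for the boundary pressure, and we show that each dyadic part of this multiplier is a parabolic symbol plus two poles equivalent to $S_\delta$.

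\section{The transformed system}\label{sectrans}

Let $\Theta(t,x)=(t,x',x_n+\eta(t,x'))$ and $U=u\circ\Theta$. The map $\Theta$ preserves measure. It turns $\partial_t$ and $\nabla'$ into $\partial_t-\partial_t\eta\,\partial_n$ and $\nabla'-\nabla'\eta\,\partial_n$. We take the Piola transform of $u$ as the new velocity:
\[
v=U-(\nabla'\eta\cdot U')e_n,\qquad U=v+(\nabla'\eta\cdot v')e_n.
\]
Then $\dv u=0$ is equivalent to $\dv v=0$, and the kinematic condition becomes $v=\partial_t\eta\,e_n$.

On the boundary we have $\partial_nv^n=-\nabla'\cdot v'=0$, so that $\partial_nU^n=\nabla'\eta\cdot\partial_nU'$ there. The force on the plate is thus the trace of $H-q\circ\Theta$, where
\[
H=\nabla'\eta\cdot(\partial_nU'-\nabla'U^n)+|\nabla'\eta|^2\partial_nU^n\quad\text{in }J\times\R^n_+.
\]
With the new pressure $\pi=q\circ\Theta-H$ the plate equation is the linear one of \eqref{lin}. Writing $f$ for $f\circ\Theta$, we arrive at
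\begin{equation}\label{tfsi}
Lw=f+\cN(w),\qquad w=(v,\pi,\eta)\in\mE,
\end{equation}
where
\begin{align*}
\cN(w)={}&(\partial_t-\Delta)(v-U)+(\partial_t\eta-\Delta'\eta)\partial_nU-2(\nabla'\eta\cdot\nabla')\partial_nU+|\nabla'\eta|^2\partial_n^2U\\
&-(v\cdot\nabla)U+(\nabla'\eta,0)^\top\partial_n(\pi+H)-\nabla H.
\end{align*}
By a solution of \eqref{fsi} we mean a solution of \eqref{tfsi}. For $p>(n+2)/3$ the proof of Proposition~\ref{nonlin} shows that then $\nabla'\eta$ is bounded and that $\partial_tu$, $\nabla^2u$ and $\nabla q$ are in $L^p$ on the moving domain.

\section{The linearized system}

From now on $d=n-1$. The variables dual to $(t,x')$ are $(\lambda,\xi)$, and
\[
\re\lambda\ge\rho:=1+|\beta|/\sqrt\alpha,\qquad z=|\xi|,\qquad\omega=\sqrt{\lambda+z^2}.
\]
Symbols and their operators are denoted by the same letter. We call a symbol $a$ \emph{regular} if it is holomorphic in $\lambda$ and
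\begin{equation}\label{reg}
|\lambda|^jz^{|k|}|\partial_\lambda^j\partial_\xi^ka|\le C\qquad(j\le1,\ |k|\le d).
\end{equation}
By Lizorkin's theorem such a symbol acts on $L^p(\R\times\R^d)$ with the weight $e^{-\rho t}$, and by the Paley--Wiener theorem the action is causal. It therefore acts on $L^p(J\times\R^d)$, with norm $\lesssim C$, and products of symbols correspond to compositions.

Fix a dyadic partition of unity $\psi_N=\psi(z/N)$, $N\in2^{\mathbb Z}$, with $\psi\in C_c^\infty((\frac12,2))$, and let $\tilde\psi_N=\psi_{N/2}+\psi_N+\psi_{2N}$. The space of pressure traces is
\[
\mY=L^p(J;\dot B^{1-1/p}_{pp}(\R^d)),\qquad\|h\|_\mY^p=\sum_NN^{p-1}\|\psi_Nh\|_p^p.
\]
We use the following standard facts; see \cite[Chapter~7]{PS} for background. The trace of $\pi$ is bounded in $\mY$ by $\|\nabla\pi\|_p$. The Poisson extension $\cP=e^{-zx_n}$ satisfies $\|\nabla\cP h\|_p\asymp\|h\|_\mY$. By duality, a solenoidal field in $L^p(\R^n_+)$ has a normal trace in $\dot B^{-1/p}_{pp}\subset B^{-1/p}_{pp}$. Finally, the Stokes system in $\R^n$ has maximal $L^p$-regularity.

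\subsection{Necessary regularity of the plate}

\begin{lemma}\label{eta}
For $w\in\mE$ we have
\[
\|w\|_*:=\|w\|+\|\partial_t^2\eta\|_{L^p(J;B^{-1/p}_{pp})}+\|\partial_t\eta\|_{L^p(J;B^{2-1/p}_{pp})}+\|\eta\|_{L^p(J;B^{4-1/p}_{pp})}\lesssim\|w\|.
\]
\end{lemma}

\begin{proof}
The functions $\partial_t^2\eta$ and $\partial_t\eta$ are the normal traces of $\partial_tv$ and $v$. This gives their bounds, and a bound for $\eta$ in $L^p(J;B^{2-1/p}_{pp})$. The plate equation yields
\[
\alpha\nabla'(\Delta')^2\eta=-\nabla'\big(\pi|_{x_n=0}+\partial_t^2\eta-\beta\Delta'\eta+\gamma(-\Delta')^\vt\partial_t\eta\big),
\]
and the right-hand side is bounded in $L^p(J;B^{-1-1/p}_{pp})$.
\end{proof}

\subsection{Reduction to the boundary}

Define
\begin{equation}\label{symbols}
\Lambda=\frac{\omega(\omega+z)}z=\frac\lambda z+z+\omega,\qquad
Z=\lambda+\frac{\alpha z^4+\beta z^2}\lambda+\gamma z^{2\vt}+\Lambda,\qquad
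\cR=\frac\Lambda Z.
\end{equation}
Thus $\lambda Z=m+\lambda\Lambda$. We extend the notation $\delta_N$ to $\delta_z=z^{-1}+\gamma z^{2\vt-2}$ for $z>0$.

\begin{lemma}\label{symbol}
Let $\eps>0$. The symbol $\cR$ satisfies \eqref{reg}, with $C$ depending on $\eps$ but not on $\gamma,\vt$, at all points where
\[
\delta_z+z^{-2}\min_\pm|\lambda\pm i\sqrt\alpha z^2|\ge\eps.
\]
In particular, $\psi_N\cR$ is regular for each $N$.
\end{lemma}

\begin{proof}
Put $A=|\lambda|(1+z^{-1})+z^4/|\lambda|$, so that $A\gtrsim1+z^2$. All terms of $Z$ and $\Lambda$, and their images under powers of $\lambda\partial_\lambda$ and $z\partial_z$, are $O(A)$. It suffices to show that $|Z|\gtrsim A$. Since $\alpha z^4+\beta z^2\ge-\beta^2/(4\alpha)$, the choice of $\rho$ gives
\begin{equation}\label{reZ}
\re Z\ge z+\gamma z^{2\vt}=z^2\delta_z.
\end{equation}
Let $C_0$ be large, depending on $\alpha$ and $\beta$.

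Suppose that $|\lambda|\ge C_0z^2$. As $\re(\bar\lambda\omega)\ge0$, we have
\[
|\lambda(1+z^{-1})+z+\omega+\gamma z^{2\vt}|\ge|\lambda|(1+z^{-1})\gtrsim A,
\]
and the remaining term of $Z$ has modulus at most $|\lambda|/2$.

If $|\lambda|\le z^2/C_0$, then $z\ge1$. The term $\alpha z^4/\lambda$ has modulus $\asymp A$ and at least $\alpha C_0z^2$, while all other terms are $O(z^2)$.

In the remaining case $z\gtrsim1$, $A\asymp z^2$ and $Z=(\lambda^2+\alpha z^4)/\lambda+O(z^2\delta_z)$. Together with \eqref{reZ} this gives $|Z|\gtrsim\min_\pm|\lambda\pm i\sqrt\alpha z^2|+z^2\delta_z$.
\end{proof}

Thus $\cR h$ is defined for every $h\in\mY$ through its dyadic parts.

\begin{lemma}\label{reduction}
There is a bounded linear map $f\mapsto h_f$ from $L^p(J\times\R^n_+)$ to $\mY$ with the following properties. It does not depend on $\gamma,\vt$, it commutes with Fourier multipliers in $x'$, and it sends $-\nabla\cP h$ to $h$. The equation $Lw=f$ has a solution in $\mE$ if and only if
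\[
P:=\cR h_f-h_f\in\mY.
\]
The solution is unique, $P$ is the trace of $\pi$, and $\|P\|_\mY\lesssim\|w\|\lesssim\|f\|_p+\|P\|_\mY$.
\end{lemma}

\begin{proof}
For given $f\in L^p$ and $P\in\mY$ consider
\begin{equation}\label{aux}
\partial_tv-\Delta v+\nabla\pi=f,\quad\dv v=0,\qquad v'=0,\quad\pi=P\ \text{ for }x_n=0.
\end{equation}
Subtracting $\cP P$ from $\pi$ reduces this to the case $P=0$. Extend $v',f',\pi$ oddly and $v^n,f^n$ evenly in $x_n$. Since $\partial_nv^n=0$ on the boundary, the problem is equivalent to the Stokes system in $\R^n$ with this symmetry. Hence \eqref{aux} has a unique solution, and $\|v\|_{\mE_v}+\|\nabla\pi\|_p\lesssim\|f\|_p+\|P\|_\mY$.

If $f=0$, then $\pi=\cP P$, and $v^n$ solves the heat equation with source $ze^{-zx_n}P$ and Neumann condition. Therefore
\[
v^n|_{x_n=0}=\frac1\omega\int_0^\infty e^{-\omega y}ze^{-zy}\,dy\,P=\Lambda^{-1}P.
\]
If $P=0$, denote the trace of $v^n$ by $\phi_f$. Then $(\partial_t-\Delta')\phi_f$ is the normal trace of the solenoidal field $(\partial_t-\Delta')v\in L^p$. As $z/\omega$ is regular,
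\[
h_f:=\Lambda\phi_f=(1+z/\omega)\,z^{-1}(\partial_t-\Delta')\phi_f
\]
satisfies $\|h_f\|_\mY\lesssim\|f\|_p$. The data $(-\nabla\cP h,0)$ and $(0,h)$ in \eqref{aux} give the same velocity, so $h_f=h$ for $f=-\nabla\cP h$.

For general $f$ and $P$, the displacement $\eta=\int_0^tv^n|_{x_n=0}$ is given by $\eta=(\lambda\Lambda)^{-1}(P+h_f)$. On each dyadic block, $m/(\lambda\Lambda)=\cR^{-1}-1$ and $\cR$ are regular. So the equation $\psi_N(m\eta+P)=0$ is equivalent to $\psi_N(P+h_f)=\psi_N\cR h_f$. If this holds for all $N$, then $\nabla'(m\eta+P)$ is a polynomial in $x'$ which belongs to $L^p(J;B^{-4}_{pp})$, and hence it vanishes.
\end{proof}

\begin{remark}
The symbol in the 2019 arXiv version of \cite{DS} corresponds to $\omega^2(\omega+z)/z^2$ in place of our $\Lambda$. The expression derived above has the expected added-mass behaviour $\Lambda\sim\lambda/z$ for large $\lambda$. We use no result of \cite{DS}.
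\end{remark}

\subsection{The model operator}

The arguments of this subsection are classical. The tube construction is that of Fefferman \cite{F71} in the quantitative form of Keich \cite{K}. The $L^4$-bound goes back to H\"ormander \cite{H} and C\'ordoba \cite{Co}, and the passage between restriction and Bochner--Riesz estimates to Carbery \cite{Ca} and Tao \cite{T}; see also Rogers \cite{Ro}. We give proofs because we need statements without any loss. Primes on the space variables are omitted here.

For a function $a(t,\zeta)$ let $[a]_\delta$ be the norm in $L^p(\R\times\R^d)$ of convolution with the kernel whose Fourier transform in $x$ is $\delta\,a(\delta t,\zeta)e^{-it|\zeta|^2}1_{t>0}$. Thus $\cB_p(\delta)=[e^{-t}\chi]_\delta$. Note that $\cB_p\ge\cB_2=1$, and that $\cB_p=\cB_{p/(p-1)}$ by duality.

\begin{lemma}\label{stable}
a) $\cB_p(c\delta)\asymp\cB_p(\delta)$ for fixed $c>0$, and $\cB_p(\delta')\lesssim\cB_p(\delta)$ for $\delta\le\delta'$.

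b) Let $0\ne\varphi\in C_c^\infty(\R^d)$, and let $\kappa,\nu$ be smooth near its support with $\re\kappa\ge c>0$ and $|\nu|\ge c$. Then $[e^{-\kappa t}\nu\varphi]_\delta\asymp\cB_p(\delta)$. The constants depend on $\kappa,\nu$ only through $c$ and their $C^n$-norms.
\end{lemma}

\begin{proof}
Multiplication of $a$ by $e^{i(t\tau+y\cdot\zeta)}$ amounts to modulations and a translation. Affine changes of variables preserve multiplier norms. These two facts give
\[
[ab]_\delta\le\|b\|_{\mathcal FL^1}[a]_\delta,\qquad[a(t,\zeta-\zeta_0)]_\delta=[a]_\delta,\qquad[a(t,\zeta/l)]_{l^2\delta}=[a]_\delta\quad(l>0).
\]
In the first rule $b$ may be changed arbitrarily for $t<0$.

Any test function is a finite sum of smooth multiples of translates of $\varphi$. So $[e^{-t}\varphi]_\delta\asymp\cB_p(\delta)$ by the first two rules, and the third rule gives the first claim of a). For $l^2=\delta/\delta'\le1$ we get
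\[
\cB_p(\delta')=[e^{-t}\chi(\zeta/l)\chi(\zeta/2)]_\delta\lesssim\cB_p(\delta).
\]
It also follows that $[e^{-Ct}\varphi]_\delta\asymp\cB_p(\delta)$ for fixed $C>0$.

The functions $e^{-(\kappa-c/2)|t|}\nu\varphi$ and $e^{-(C-\kappa)|t|}\varphi/\nu$, with $C=1+\sup|\kappa|$, are bounded in $\mathcal FL^1$. Indeed, their Fourier transforms in $t$ are $O((1+\tau^2)^{-1})$, together with $n$ derivatives in $\zeta$. The first function gives the upper bound in b). The second gives $[e^{-Ct}\varphi^2]_\delta\lesssim[e^{-\kappa t}\nu\varphi]_\delta$.
\end{proof}

\begin{proposition}\label{model}
Let $0<\delta\le1$.

a) $(\log(2/\delta))^{d|1/2-1/p|}+\delta^{-\sigma_p}\lesssim\cB_p(\delta)\lesssim\delta^{-d/2}$.

b) For $p\ge2$, the bound $\cB_p(\delta)\lesssim\delta^{-\sigma_p}$ holds if and only if \eqref{ext} holds.

c) If $n=2$ and $\frac43\le p\le4$, then $\cB_p(\delta)\lesssim(\log(2/\delta))^{|1/2-1/p|}$.
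\end{proposition}

\begin{proof}
Write $R=1/\delta$.

\emph{The logarithmic lower bound.} We may assume that $p<2$, that $R$ is large and, by Lemma~\ref{stable}, that $\chi=1$ for $|\zeta|\le d$. Let $C_1$ be a large constant, and let $k\asymp\log R$ be the largest integer with $W:=2^{-k}R/4\ge C_1R^{1/2}$. For $\epsilon\in\{0,1\}^k$ put
\[
\ell_\epsilon(t)=\sum_{i=1}^k\epsilon_i2^{-i}(t-t_i),\qquad t_i=2iR/k.
\]
Let $t\in[0,R]$, and let $j\le k/2+1$ be the first index with $t_j\ge t$. The terms with $i\ge j$ sum to at most $8\cdot2^{-j}R/k$ in modulus, and the sum of the others takes at most $2^{j-1}$ values. Hence the intervals $[\ell_\epsilon(t)-W,\ell_\epsilon(t)+W]$ cover a set of measure at most $8R/k+2^jW\lesssim R/k$. If instead $t\ge3R$ and $\epsilon,\epsilon'$ first differ at the index $i$, then
\[
|\ell_\epsilon(t)-\ell_{\epsilon'}(t)|\ge2^{-i}(t-t_i)-\sum_{i'>i}2^{-i'}(t-t_{i'})\ge2^{-k}(t-t_i)\ge4W.
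\]

Let $x_\iota(t)$ run through the $2^{kd}$ lines in $\R^d$ whose components are among the $\ell_\epsilon$, and write $\dot x_\iota=2\zeta_\iota$. Choose a test function $0\le G\le1$ on the unit ball with $G=1$ for $|x|\le\frac12$, and set
\[
F_\iota(t,x)=1_{[0,R]}(t)\,e^{i(\zeta_\iota\cdot x-t|\zeta_\iota|^2)}G\big((x-x_\iota(t))/W\big).
\]
By Galilean invariance, for $3R\le t\le4R$,
\[
|S_\delta F_\iota(t,x)|=\Big|\delta\int_{t-R}^te^{-\delta t'}\big[e^{it'\Delta}\chi(D+\zeta_\iota)G(\cdot/W)\big](x-x_\iota(t))\,dt'\Big|.
\]
Since $|e^{-it'|\zeta|^2}\chi(\zeta+\zeta_\iota)-1|\lesssim R|\zeta|^2$, the function in brackets differs from $G(\cdot/W)$ by at most $CR/W^2\le\frac12$. So $|S_\delta F_\iota|\gtrsim1$ on the tube $3R\le t\le4R$, $|x-x_\iota(t)|\le W/2$.

These tubes are disjoint and have total measure $\asymp R^n$. On the other hand $\sum\|F_\iota\|_2^2\lesssim R^n$, and all $F_\iota$ are supported in one set of measure $\lesssim R^nk^{-d}$. The inequalities of Marcinkiewicz--Zygmund and H\"older give
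\[
R^{n/p}\lesssim\cB_p(\delta)\Big\|\Big(\sum|F_\iota|^2\Big)^{1/2}\Big\|_p\lesssim\cB_p(\delta)\,(R^nk^{-d})^{1/p-1/2}R^{n/2}.
\]
Thus $\cB_p(\delta)\gtrsim k^{d(1/p-1/2)}$.

From now on let $p\ge2$, so that $\sigma_p=d/2-n/p$. We shall use the formula
\begin{equation}\label{fresnel}
|e^{it\Delta}G(x)|=|4\pi t|^{-d/2}\Big|\int e^{-ix\cdot y/2t}e^{i|y|^2/4t}G(y)\,dy\Big|.
\end{equation}

\emph{The algebraic lower bound.} Let $g$ and $\hat\varphi$ be test functions on $\{|\zeta|<\frac12\}$, with $\varphi(0)=1$. Put
\[
G=\varphi(\cdot/\sqrt R)\,Eg(0,\cdot),\qquad F(t)=1_{[-2R,-R]}(t)\,e^{-\delta t}e^{it\Delta}G.
\]
Then $S_\delta F(t)=e^{-\delta t}e^{it\Delta}G$ for $t\ge-R$. This converges locally uniformly to $Eg$ as $R\to\infty$. For $|t|\ge R$ the function $e^{i|y|^2/4t}\varphi(y/\sqrt R)$ is bounded in $\mathcal FL^1$. So \eqref{fresnel} gives $\|F(t)\|_p\lesssim R^{-d/2+d/p}\|g\|_p$, whence $\|F\|_p\lesssim R^{-\sigma_p}\|g\|_p$. By Fatou's lemma,
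\[
\|Eg\|_{L^p(\R^n)}\lesssim\liminf_{R\to\infty}R^{-\sigma_p}\cB_p(1/R)\,\|g\|_p.
\]
Fixing $g\ne0$, we obtain $\cB_p(\delta)\gtrsim\delta^{-\sigma_p}$. After a parabolic rescaling, the same inequality gives the necessity of \eqref{ext} in b).

\emph{The upper bounds.} Let $\cA_p(R)$ be the norm of $E$ from $L^p$ to $L^p(\{|(t,x)|\le R\})$. Translation of $Eg$ corresponds to modulation of $g$, so $\cA_p(aR)\lesssim a^{n/p}\cA_p(R)$ for $a\ge1$. We claim that for $M\ge1$,
\begin{equation}\label{smoothing}
\|e^{it\Delta}\chi(D)G\|_{L^p([M,2M]\times\R^d)}\lesssim M^{d/2-d/p}\cA_p(M)\|G\|_p.
\end{equation}
For $t\le2M$ and $|x|\ge CM$ the kernel of $e^{it\Delta}\chi(D)$ is $O(|x|^{-n})$. We may therefore assume that $G$ is supported in $|y|\le M$ and restrict the norm to $|x|\le CM$. The integral in \eqref{fresnel} then equals
\[
M^dE[G(M\cdot)](-M^2/4t,-Mx/2t),
\]
and this change of variables has Jacobian $\asymp1$. So for $a\ge1$ the norm of $e^{it\Delta}G$ in $L^p([M,2M]\times\{|x|\le aM\})$ is at most $a^{n/p}$ times the right-hand side of \eqref{smoothing}, up to a constant. As the kernel of $\chi(D)$ decays rapidly, \eqref{smoothing} follows.

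Now consider the part $M\le t'\le2M$ of the integral defining $S_\delta$. Cut $F$ into time intervals of length $M$; the images of the pieces have bounded overlap. By \eqref{smoothing} and the inequalities of Minkowski and H\"older, this part has norm $\lesssim\delta e^{-\delta M}M^{1+\sigma_p}\cA_p(M)$. The part $t'\le1$ has norm $\lesssim\delta$. Since $1+\sigma_p\ge\frac12$, summation over dyadic $M$ gives
\begin{equation}\label{upper}
\cB_p(\delta)\lesssim R^{\sigma_p}\cA_p(R).
\end{equation}
This completes b), and the trivial bound $\cA_p(R)\lesssim R^{n/p}$ completes a).

For c) let $d=1$, and take a Schwartz function $\phi\ge1_{[-1,1]}$ with $\hat\phi$ compactly supported. Expanding the fourth power, we find
\begin{align*}
\iint|Eg|^4\phi(t/R)\,dx\,dt&\lesssim R\iiint_{|ab|\lesssim1/R}|g(\zeta)g(\zeta+a)g(\zeta+b)g(\zeta+a+b)|\,d\zeta\,da\,db\\
&\lesssim\log(2R)\,\|g\|_4^4,
\end{align*}
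because only $|a|,|b|\le2$ contribute. Since $\sigma_4=0$, \eqref{upper} gives c) for $p=4$. Interpolation with $p=2$ and duality give the rest.
\end{proof}

\subsection{Solution operators for the reduced problem}

The next result is the core of the proof. Put $b_N=\cB_p(\delta_N)/(N\delta_N)$.

\begin{proposition}\label{block}
Let $K_N$ be the norm of $\psi_N\cR$ in $L^p(J\times\R^d)$. Then $K_N\lesssim1$ for $N\le1$, and $1+K_N\asymp1+b_N$ for $N\ge1$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_N$ and let $\delta_0<1$ be a small constant, fixed below. If $\delta\ge\delta_0$, which includes the case $N\le1$, then $K_N\lesssim1$ by Lemma~\ref{symbol} and $b_N\lesssim1$ by Lemma~\ref{stable}. So assume that $\delta<\delta_0$.

\emph{The poles.} Substitute $\lambda=N^2\mu$ and $z=Ny$, where $y\in[\frac12,2]$. Then
\[
N^{-2}Z=\mu+\frac{\alpha y^4}\mu+\delta\,b(\mu,y),\qquad
\delta\,b=\gamma N^{2\vt-2}y^{2\vt}+\frac1N\Big(\Lambda(\mu,y)+\frac{\beta y^2}{N\mu}\Big).
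\]
Let $\mu_0=-i\sqrt\alpha y^2$. On the disc $|\mu-\mu_0|\le|\mu_0|/2$ the function $b$ is holomorphic in $\mu$. It is uniformly bounded there, and so is each of its derivatives in $(\mu,y)$. Since $\re\Lambda(\mu_0,y)\ge y$, we have $\re b(\mu_0,y)\ge\frac14$.

The function $\mu+\alpha y^4/\mu$ vanishes in the disc only at $\mu_0$, where its derivative is $2$. For small $\delta_0$, Rouch\'e's theorem and the implicit function theorem show that $Z$ has exactly one zero in the disc,
\[
\mu_*=\mu_0-\delta\kappa(y),\qquad\kappa=\tfrac12b(\mu_0,y)+O(\delta).
\]
The residue of $\cR$ at $\mu_*$, with respect to $\mu$, is $\nu(y)/N$, where $\nu=\frac12\Lambda(\mu_0,y)+O(\delta)$. Each derivative of $\kappa$ and $\nu$ is uniformly bounded, and $\re\kappa$ and $|\nu|$ are bounded below. Define
\[
\cR_1=\psi_N\,\frac{N\nu(z/N)}{\lambda-N^2\mu_*(z/N)},\qquad\cR_2(\lambda,\xi)=\overline{\cR_1(\bar\lambda,\xi)}.
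\]
We claim that
\begin{equation}\label{split}
\psi_N\cR-\cR_1-\cR_2\quad\text{is regular, uniformly in }N,\gamma,\vt.
\end{equation}
For $|\mu-\mu_0|\le|\mu_0|/4$, the difference $\psi_N\cR-\cR_1$ is the Cauchy integral of $\psi_N\cR$ over the boundary of the larger disc, and so it satisfies \eqref{reg}. So does $\cR_2$, whose pole is at distance $\gtrsim1$. The conjugate disc is treated in the same way. Outside the two small discs each of the three terms satisfies \eqref{reg}, the first one by Lemma~\ref{symbol}.

\emph{The kernels.} The operator $\cR_1$ is convolution with $k_t(x')1_{t>0}$, where
\[
\hat k_t(\xi)=N(\psi\nu)(z/N)\exp\big(-N^2\delta\,\kappa(z/N)\,t-i\sqrt\alpha z^2t\big),
\]
and $\cR_2$ has the complex conjugate kernel. Rescaling $(t,x')$ to $(\sqrt\alpha N^2t,Nx')$ and applying Lemma~\ref{stable}~b), we obtain
\begin{equation}\label{polenorm}
\|\cR_1\|_{\mathcal L(L^p(\R\times\R^d))}=\|\cR_2\|_{\mathcal L(L^p(\R\times\R^d))}\asymp b_N.
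\end{equation}
With \eqref{split} this proves $K_N\lesssim1+b_N$.

Note that $N^2\delta\ge N$. In the variable $\zeta=\xi/N$ the phase in the Fourier integral for $k_t(x')$ is $Nx'\cdot\zeta-\sqrt\alpha N^2t|\zeta|^2$, and each derivative of the amplitude is $O(Ne^{-cNt})$. For $|x'|\ge C(1+Nt)$, integration by parts gives $|k_t(x')|\lesssim N^{n}|Nx'|^{-n}e^{-cNt}$. Consequently
\begin{equation}\label{kernel}
\|\hat k_t\|_\infty+\int_{|x'|\ge C(1+Nt)}|k_t|\,dx'\lesssim Ne^{-cNt},\qquad\|k_t\|_1\lesssim N^n(1+Nt)^de^{-cNt}.
\end{equation}

\emph{The lower bound.} By \eqref{split}, the norm of $\cR_1+\cR_2$ on $L^p(J\times\R^d)$ is $\lesssim1+K_N$. To pass to the whole line, cut the time axis into intervals of length $T/2$. The response on an interval and its successor is controlled by the norm on $J$. The later response involves only $k_t$ with $t\ge T/2$, and $\int_{T/2}^\infty\|k_t\|_1\,dt\lesssim1$ by \eqref{kernel}. So the norm on $L^p(\R\times\R^d)$ is $\lesssim1+K_N$ as well. For $\lambda=i\tau$ write
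\[
\cR_1=1_{\tau<0}(\cR_1+\cR_2)-1_{\tau<0}\cR_2+1_{\tau>0}\cR_1.
\]
The Riesz projection $1_{\tau<0}$ is bounded on $L^p$, and the last two symbols satisfy Lizorkin's condition uniformly. Now \eqref{polenorm} gives $b_N\lesssim1+K_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

Injectivity is contained in Lemma~\ref{reduction}. Let $B=\sup_{N\ge1}N^{-s}b_N$ and note that $B\ge b_1\ge\frac12$. Proposition~\ref{block} gives
\[
\|\cR h_f\|_\mY^p\le\sum_NN^{p-1}K_N^p\|\tilde\psi_Nh_f\|_p^p\lesssim B^p\|(1-\Delta')^{s/2}h_f\|_\mY^p.
\]
Hence $C^s_p\lesssim B$ by Lemma~\ref{reduction}.

For the converse let $N\ge1$, $g\in L^p(J\times\R^d)$ and
\begin{equation}\label{test}
f=-\nabla\cP\tilde\psi_Ng,\qquad\text{so that}\quad\|(1-\Delta')^{s/2}f\|_p\lesssim N^{s+1-1/p}\|g\|_p.
\end{equation}
The solution satisfies $\|w\|\gtrsim N^{1-1/p}\|\psi_N\cR g-\psi_Ng\|_p$. Therefore $N^{-s}K_N\lesssim1+C^s_p$. Testing with one fixed $w=(v,0,0)$, where $v$ is a solenoidal test function, shows that $C^s_p\gtrsim1$. Thus $B\lesssim C^s_p$.

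If $\vt=1$, then $\delta_N\ge\gamma$ and $N\delta_N\ge1$, so $b_N\lesssim\cB_p(\gamma)$ by Lemma~\ref{stable}. The reverse inequality holds for $N\asymp1/\gamma$. This proves Theorem~\ref{main}.

We turn to the corollary. From $\cB_2=1$ we get $C_2\asymp1$. If $\gamma=0$ or $\vt\le\frac12$, then $1\le N\delta_N\le2$, and so
\[
C^s_p(\gamma,\vt)\asymp\sup_{N\ge1}N^{-s}\cB_p(1/N).
\]
If $\gamma>0$ and $\frac12<\vt<1$ are fixed, then $\delta_N$ is comparable to $N^{2\vt-2}$. By Lemma~\ref{stable}~a),
\[
C_p(\gamma,\vt)<\infty\quad\Longleftrightarrow\quad\sup_{0<\delta\le1}\delta^{(2\vt-1)/(2-2\vt)}\cB_p(\delta)<\infty.
\]
The exponent increases with $\vt$. It equals $\sigma_p$ at $\vt=\vt_p$, and it equals $d/2=\lim_{p\to\infty}\sigma_p$ at $\vt=n/(n+1)$. All assertions now follow from Proposition~\ref{model}. \qed

\subsection{Spaces with local $L^2$-regularity}

The waves described by \eqref{kernel} are damped after a bounded distance. This suggests the use of amalgam spaces, which play a similar role for Schr\"odinger groups in \cite{JN}.

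\begin{proposition}\label{amalgam}
Let $r>d/2$. Then $L\colon\mE^r\to\mF^r$ is an isomorphism, uniformly in $\gamma,\vt\in[0,1]$. For fixed $\vt$ and $f\in\mF^r$, the solutions converge as $\gamma\to0$ to the one for $\gamma=0$, in the $X^r$-version of the norm $\|\cdot\|_*$.
\end{proposition}

\begin{proof}
Let $g^\sharp(y)=g(y+\cdot)|_Q$. This is a function with values in the Hilbert space $\mathsf H=H^r(Q)$, and $\|g\|_{X^r}=\|g^\sharp\|_{L^p(\R^d;\mathsf H)}$. Operators commuting with translations in $x'$ commute with $\sharp$. By the Marcinkiewicz--Zygmund theorem, bounded operators between subspaces of $L^p$-spaces extend to $\mathsf H$-valued functions. Hence the estimates of Lemmas~\ref{eta} and~\ref{reduction}, and the bounds for regular symbols, hold with $X^r$ in place of $L^p(\R^d)$. In view of \eqref{split}, it remains to bound $\cR_1$ on $L^p(J;X^r)$, uniformly in $N$.

Split $k_t$ at $|x'|=\varrho:=C(1+Nt)$. By \eqref{kernel}, the outer part acts on $X^r$ with norm $\lesssim Ne^{-cNt}$. The inner part has a Fourier transform bounded by $CNe^{-cNt}$, so it acts on $H^r(\R^d)$ with this bound, and it enlarges supports by at most $\varrho$. Using a partition of unity subordinate to the cubes $y+j+Q$, $j\in\mathbb Z^d$, we see that the inner part maps $g$ to a function whose $H^r(y+Q)$-norm is
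\[
\lesssim Ne^{-cNt}\sum_{|j|\lesssim\varrho}\|g\|_{H^r(y+j+Q)}.
\]
Thus $\|k_t*g\|_{X^r}\lesssim N(1+Nt)^de^{-cNt}\|g\|_{X^r}$. The integral of this bound over $t>0$ is independent of $N$.

For the limit, indicate the dependence on $\gamma$ by a superscript. For each $N$ the symbol
\[
\psi_N(\cR^\gamma-\cR^0)=-\gamma\psi_Nz^{2\vt}\Lambda/(Z^\gamma Z^0)
\]
is regular with bound $O_N(\gamma)$. By dominated convergence in the sum over $N$, the pressure traces converge. Then $(v,\pi)$ converges by the estimate for \eqref{aux}. The proof of Lemma~\ref{eta} applies to $\eta^\gamma-\eta^0$, with an additional term $\gamma(-\Delta')^\vt\partial_t\eta^\gamma$ which tends to zero.
\end{proof}

\section{The nonlinear system}

\begin{proposition}\label{nonlin}
Let $p>(n+2)/3$. Each term of $\cN$ is a finite sum of multilinear expressions in $w$ of degree at least two, which are bounded in $L^p(J\times\R^n_+)$ with respect to $\|\cdot\|_*$. In particular, for $w,\bar w\in\mE$ with $\|w\|,\|\bar w\|\le\varrho\le1$,
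\begin{equation}\label{lip}
\|\cN(w)-\cN(\bar w)\|_p\le C\varrho\|w-\bar w\|.
\end{equation}
The constant is the same for all $\gamma,\vt$ and all intervals $(0,T')\subset J$. The same statements hold in $\mE^r$ and $\mF^r$ for $r>d/2$.
\end{proposition}

\begin{proof}
Let $\mathcal G=1+\partial_t-\Delta'$. For $a>0$ and a Banach space $Y$ put $\cH^a(Y)=\mathcal G^{-a/2}L^p(J\times\R^d;Y)$. The operator $\mathcal G^{-a/2}$ is causal. Its kernel is a multiple of $t^{a/2-1-d/2}e^{-t-|x'|^2/4t}$, which lies in $L^l$ if $a>(n+1)(1-1/l)$. The inequalities of Young and H\"older therefore give
\begin{equation}\label{prod}
\cH^a\subset L^\infty\ \text{ if }a>\frac{n+1}p,\qquad\cH^a\cdot\cH^{a'}(Y)\subset L^p(Y)\ \text{ if }a+a'>\frac{n+1}p.
\end{equation}

Choose $\varsigma\in(1/p,1)$ with $3-\varsigma>(n+1)/p$. The norm $\|w\|_*$ bounds $\mathcal G^2\eta$ in $L^p(J;B^{-1/p}_{pp})\subset L^p(J;H^{-\varsigma}_p)$. Since $\mathcal G^{-\varsigma/2}(1-\Delta')^{\varsigma/2}$ is regular, $\eta\in\cH^{4-\varsigma}$. Hence
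\[
\nabla'\eta\in\cH^{3-\varsigma}\subset L^\infty,\qquad\partial_t\eta,\ (\nabla')^2\eta\in\cH^{2-\varsigma},\qquad\partial_t\nabla'\eta,\ (\nabla')^3\eta\in\cH^{1-\varsigma}.
\]
Let $Y=L^p(\R_+)$. Extension in $x_n$ and Lizorkin's theorem show that $V\in\cH^2(Y)$ and $\nabla V\in\cH^1(Y)$ for $V\in\mE_v$. By \eqref{prod}, the products
\[
\partial_t\eta\,\nabla V,\qquad(\nabla')^2\eta\,\nabla V,\qquad\partial_t\nabla'\eta\,V,\qquad(\nabla')^3\eta\,V
\]
are bounded in $L^p$. So multiplication by $\nabla'\eta$ is bounded on $\mE_v$, and in particular $U\in\mE_v$. This controls $\nabla H$ and all terms of $\cN$ except $(v\cdot\nabla)U$.

For that term we extend $v$ and $U$ to $\R^n$ and use the analogue of \eqref{prod} for $1+\partial_t-\Delta$ with $a=2$, $a'=1$. It requires $3>(n+2)/p$, which is our assumption.

All operators used are causal, so the bounds are uniform in $T'$. Lemma~\ref{eta} gives \eqref{lip}. Finally, $\sharp$ is multiplicative and $H^r(Q)$ is a Banach algebra, so the proof applies also to $w^\sharp$.
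\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}~a)]
Recall that $K\gtrsim1$. By causality and uniqueness, $\|L^{-1}\|\le K$ on each interval $(0,T')\subset J$. Let $\varrho=c_1/K$ with $c_1$ small, and let $\|f\|_p\le\varrho/(2K)$. By \eqref{lip}, the map $w\mapsto L^{-1}(f+\cN(w))$ is a contraction with constant $\frac12$ of the closed ball of radius $2\varrho$ in $\mE(0,T')$. Its fixed point satisfies $\|w\|\le2K\|f\|_p\le\varrho$.

Any other solution $\bar w$ agrees with $w$ on $(0,t)$ as long as $\|\bar w\|_{\mE(0,t)}\le2\varrho$, and then this norm is at most $\varrho$. The norm is continuous in $t$ and vanishes at $t=0$. Hence $\bar w=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undamped}]
By Propositions~\ref{amalgam} and~\ref{nonlin}, the preceding proof works in $\mE^r$ with $K\lesssim1$. Write $L_\gamma$ for $L$. Then $L_\gamma w_\gamma$ is the fixed point of $g\mapsto f+\cN(L_\gamma^{-1}g)$ in a small ball of $\mF^r$. These maps are contractions, uniformly in $\gamma$, and by the same propositions they converge pointwise as $\gamma\to0$. So their fixed points converge. Another application of Proposition~\ref{amalgam} gives $w_\gamma\to w_0$.
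\end{proof}

For the blow-up we need approximate solutions of the homogeneous linear problem which are supported in short time intervals.

\begin{lemma}\label{quasi}
Suppose that $C_p(\gamma,\vt)=\infty$. For every interval $I\subset J$ and every $\eps>0$ there is $w\in\mE$, vanishing for $t\notin I$, with $\|w\|=1$ and $\|Lw\|_p\le\eps$.
\end{lemma}

\begin{proof}
By translation we may assume that $I=(0,2T_1)$. Constants may now depend on $T_1$. By Theorem~\ref{main} there is a sequence $N\to\infty$ along which $b_N\to\infty$. Apply Proposition~\ref{block} on $(0,T_1)$ and on $I$, and use Lemma~\ref{stable}~a). For large $N$ in the sequence we obtain $f$ of the form \eqref{test}, with $\|f\|_p=1$, whose solution satisfies
\[
\|w\|_{\mE(0,T_1)}\asymp\|w\|_{\mE(I)}\asymp b_N.
\]
The tangential frequencies of $w$ are of size $N$. Hence, by Lemma~\ref{eta},
\[
\|v\|_p\lesssim N^{-2}b_N,\qquad\|\partial_t\eta\|_p+N^2\|\eta\|_p\lesssim N^{-2+1/p}b_N.
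\]

For a function $\phi$ on the boundary, the field $\mathcal V\phi=(-x_n\nabla'\cP\phi,\,(1+x_nz)\cP\phi)$ is solenoidal and has trace $\phi e_n$. At frequency $N$ it satisfies $\|\nabla^j\mathcal V\phi\|_p\lesssim N^{j-1/p}\|\phi\|_p$. Let $\varphi(t)$ be smooth, equal to $1$ on $[0,T_1]$ and equal to $0$ near $2T_1$. Set
\[
\tilde\eta=\varphi\eta,\qquad\tilde v=\varphi v+\mathcal V(\dot\varphi\eta),\qquad\tilde\pi=\varphi\pi-\cP[m,\varphi]\eta,
\]
where $[m,\varphi]\eta=2\dot\varphi\,\partial_t\eta+\ddot\varphi\,\eta+\gamma\dot\varphi(-\Delta')^\vt\eta$. Extended by zero, $\tilde w=(\tilde v,\tilde\pi,\tilde\eta)$ belongs to $\mE$. It equals $w$ on $(0,T_1)$, so $\|\tilde w\|\gtrsim b_N$. Moreover,
\[
L\tilde w=\varphi f+\dot\varphi v+(\partial_t-\Delta)\mathcal V(\dot\varphi\eta)-\nabla\cP[m,\varphi]\eta,
\]
and the bounds above give $\|L\tilde w\|_p\lesssim1+b_N/N$. Thus $\|L\tilde w\|_p/\|\tilde w\|\to0$ along the sequence.
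\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}~b)]
Let $0=t_1<t_2<\dots$ converge to $T$. By Lemma~\ref{quasi} there are $w_j\in\mE$ which vanish outside $(t_j,t_{j+1})$ and satisfy $\|w_j\|=1$, $\|Lw_j\|_p\le2^{-j}$. For $0<\eps\le1$ define
\[
w=\eps\sum_{j\ge1}j^{-1/p}w_j,\qquad f=Lw-\cN(w).
\]
Then $w$ solves \eqref{tfsi} and belongs to $\mE(0,T')$ for each $T'<T$. The operator $\cN$ is local in time, so Proposition~\ref{nonlin} gives
\[
\|f\|_p^p\lesssim\sum_j\big(\eps^p2^{-jp}+\eps^{2p}j^{-2}\big)\lesssim\eps^p.
\]

By Lemma~\ref{reduction} we have $1\lesssim\|Lw_j\|_p+\|\nabla\pi_j\|_p$. Hence $\|\nabla\pi_j\|_p\gtrsim1$ for large $j$, and $\|\nabla\pi\|_p=\infty$ because the harmonic series diverges. The functions $(\nabla q)\circ\Theta-\nabla\pi$ and $((u\cdot\nabla)u)\circ\Theta$ consist of terms of $\cN(w)$, so they belong to $L^p(J\times\R^n_+)$ by the same summation as for $f$. Therefore $\nabla q\notin L^p$, and the momentum equation gives $\partial_tu-\Delta u\notin L^p$.
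\end{proof}

\end{document}
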